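# Sharp regularity criteria for rational solutions of the nonlocal Davey–Stewartson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rao, Cheng and He constructed $N$th-order rational solutions of the partially and fully $PT$-symmetric Davey–Stewartson (DS) equations, and stated without proof that those with paired parameters are nonsingular. We add $N$ real phases to these solutions and obtain necessary and sufficient conditions, at every order, for them to be smooth and bounded. For the $x$-nonlocal DSI equation, pairing is necessary, and the lumps are regular uniformly in their positions exactly when two Loewner matrices can be made positive definite. For the $x$-nonlocal DSII equation, away from one velocity resonance, a solution is regular exactly when it is paired and every phase mismatch is below the one-lump threshold. At the resonance there is a new, unpaired lump. For the nonlocal DSII equation, simultaneous line rogue waves with directions in one sector are regular exactly when every mismatch is below $1/2$. Without mismatch they stay below seven times the background, whatever their number. For mixed sectors the nonsingularity statement is false.

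**Keywords:** $PT$ symmetry, nonlocal Davey–Stewartson equations, lumps, rogue waves, regularity.

## 1. Introduction

Parity-time ($PT$) symmetry entered soliton theory with the nonlocal nonlinear Schrödinger equation [1]. Its two-dimensional counterpart [2, 3] is

$$
iA_t=A_{xx}+\gamma^2A_{yy}+(\epsilon V-2Q)A,\qquad Q_{xx}-\gamma^2Q_{yy}=(\epsilon V)_{xx},\tag{1}
$$

where $\epsilon=\pm1$, and $\gamma=1$ (DSI) or $\gamma=i$ (DSII). With $*$ denoting complex conjugation, there are two choices of potential:

- (i) $V=A(x,y,t)A^*(-x,y,t)$ gives the *$x$-nonlocal* DS equations.
- (ii) $V=A(x,y,t)A^*(-x,-y,t)$ gives the *nonlocal* DS equations.

Rao, Cheng and He [4] applied the long wave limit of Satsuma and Ablowitz [5] to both $x$-nonlocal equations and to the nonlocal DSII equation. Their Theorems 1 and 2 give rational solutions of every order. Their Remarks 1 and 4 assert that suitably paired parameters give nonsingular solutions, but omit the proofs. These paired solutions are even in the reflected variables, so they also solve the local DS equations.

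Further rational solutions were found by Yang and Yang [6] and by Yang and Chen [7], whose fundamental rogue waves blow up on hyperbolas. Zhou [8] proved global existence for exponential solutions of the $x$-nonlocal DSI equation in perturbative parameter ranges. For the local equations, Ohta and Yang [9] proved regularity of a class of DSI solutions by Gram positivity. For DSII they proved that the denominator is nonnegative, and found examples in which it vanishes. Recently Qiu and Wang [10] gave regularity conditions for the complex tau functions of the modified KP-I equation. We know of no necessary and sufficient condition at arbitrary order for the nonlocal DS equations.

We address two questions:

- (i) Which of the rational solutions of [4] are smooth and bounded?
- (ii) How far can they be deformed away from local solutions before regularity is lost?

The deformed tau function is complex, so the usual positivity argument does not settle the second question.

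Section 2 introduces the solutions and treats the $x$-nonlocal equations (Theorems 1 and 2). Section 3 treats the nonlocal DSII equation (Theorems 3 and 4). Section 4 compares the results and lists what remains open.

## 2. Solutions of the $x$-nonlocal DS equations

### 2.1. Rational solutions with free phases

Choose distinct nonzero *nodes* $p_1,\dots,p_N$ with $p_j^2\ne\epsilon$, and real *phases* $s_1,\dots,s_N$. Define an $N\times N$ matrix $L$ by

$$
L_{jj}=\theta_j=\frac{p_j-\epsilon/p_j}{2}\,x+\gamma\,\frac{p_j+\epsilon/p_j}{2}\,y-i(p_j^2+p_j^{-2})t+is_j,\qquad
L_{jk}=\frac{\sqrt{p_j}\sqrt{p_k}}{p_j-p_k}\quad(j\neq k),
$$

and put

$$
\tau_l=\det(L+lI),\qquad A=\sqrt2\,\frac{\tau_1}{\tau_0},\qquad Q=\epsilon-2(\log\tau_0)_{xx}.\tag{2}
$$

**Proposition 1.** *Formula (2) solves*

- *the $x$-nonlocal DSI equation if $\epsilon=-1$, $\gamma=1$ and all $|p_j|=1$;*
- *the $x$-nonlocal DSII equation if $\gamma=i$ and all $p_j$ are real;*
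- *the nonlocal DSII equation if $\epsilon=-1$, $\gamma=i$ and all $|p_j|=1$.*

*Proof.* Let $\xi(p)=\sum_{\nu=\pm1,\pm2}p^\nu x_\nu$. For arbitrary constants $C_{jk}$, the Gram determinants

$$
\det\Big[C_{jk}+\frac{(p_j/\tilde p_k)^l\,e^{\xi(p_j)-\xi(\tilde p_k)}}{p_j-\tilde p_k}\Big]
$$

satisfy the following equations [9, Appendix A]:

$$
(D_{x_1}D_{x_{-1}}-2)\tau_l\cdot\tau_l=-2\tau_{l+1}\tau_{l-1},\qquad (D_{x_{\pm1}}^2\mp D_{x_{\pm2}})\tau_{l+1}\cdot\tau_l=0 .
$$

Take $\tilde p_j=p_je^{-\eta}$ and $C_{jk}=-\delta_{jk}e^{-i\eta s_j}/(p_j-\tilde p_j)$, and let $\eta\to0$. The diagonal entries tend to $(p_j\xi'(p_j)+is_j+l)/p_j$. The exponential factors in the other entries are removed by a diagonal conjugation. With $x_1=(x+\gamma y)/2$, $x_{-1}=\epsilon(x-\gamma y)/2$ and $x_{\pm2}=\pm t/(2i)$, the limit is $\det(L+lI)/\prod p_j$. Hence

$$
(D_x^2+\gamma^2D_y^2-iD_t)\tau_1\cdot\tau_0=0,\qquad (D_x^2-\gamma^2D_y^2)\tau_0\cdot\tau_0=2\epsilon(\tau_0^2-\tau_1\tau_{-1}),
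$$

which gives (1) with $V=2\tau_1\tau_{-1}/\tau_0^2$.

In each listed case, the relevant reflection followed by conjugation sends $\theta_j$ to $-\theta_j$. The off-diagonal part $K$ of $L$ satisfies $K^T=-K$, and its complex conjugate is diagonally similar to $\pm K$. So $\tau_l$ is sent to $(-1)^N\tau_{-l}$, and $V$ has the required form. ∎

Cycles of length at least three cancel in $\det L$ (see [5], and [10, §2.2] for a proof). Therefore

$$
\tau_0=\prod_j\theta_j+\sum_{j<k}w_{jk}\prod_{m\ne j,k}\theta_m+\cdots,\qquad w_{jk}=\frac{p_jp_k}{(p_j-p_k)^2},\tag{3}
$$

where the sum runs over all sets of disjoint pairs. For $s_j=0$ these are the solutions of [4], after dividing their $\theta_j$ by $b_j$ and their $a_{jk}$ by $b_jb_k$. Except in Remark 3, we take $\epsilon=-1$.

We call a solution **regular** if $A$ and $Q$ are smooth and bounded on $\mathbb R^3$. For $S\subset\{1,\dots,N\}$, let $\tau_0^S$ be the corresponding principal minor of $L$.

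**Lemma 1.** *(a) If $\|L^{-1}\|$ is bounded on $\mathbb R^3$, the solution is regular, with bounds depending only on this bound and on the nodes.*

*(b) Suppose $\tau^S_0$ has a real zero. Consider a sequence of translations or phase changes that leaves $\theta_j$ unchanged for $j\in S$ and sends $\theta_k(0,0,0)$ to infinity for $k\notin S$. Then $Q$ is not uniformly bounded along this sequence.*

*Proof.* Part (a) follows from $A=\sqrt2\det(I+L^{-1})$ and $Q=\epsilon+2\operatorname{tr}\big[(L^{-1}L_x)^2\big]$.

In (b), $\tau_0/\prod_{k\notin S}\theta_k(0,0,0)$ tends to $\tau_0^S$ coefficientwise. So $Q\to\epsilon-2(\log\tau_0^S)_{xx}$ off the zeros of $\tau_0^S$. As a polynomial in $x$, $\tau_0^S$ has a nonzero constant leading coefficient. The limit therefore has a double pole at each real zero. ∎

In particular, every real zero of $\tau_0$ is a singularity.

### 2.2. Pairing of the nodes

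For both $x$-nonlocal equations,

$$
\theta_j=c_jx+iT_j,\qquad T_j=\sigma_jy-2(1-2\gamma^2\sigma_j^2)t+s_j,
$$

where $c_j=(p_j+p_j^{-1})/2\neq0$ and $\sigma_j=\gamma(p_j-p_j^{-1})/(2i)$ are real and $c_j^2+\gamma^2\sigma_j^2=1$. In the notation of [4], $c_j=\delta_j(1+\gamma^2\lambda_j^2)^{-1/2}$ and $\sigma_j=-\lambda_jc_j$.

The map $p\mapsto-1/p$ reverses $c$ and preserves $\sigma$. The nodes are **paired** if they can be ordered so that $N=2n$, $p_{n+j}=-1/p_j$ and $c_j>0$ for $j\le n$. This is the condition of [4, Remark 1], with $\lambda_j=0$ allowed. For paired nodes write

$$
s_j=m_j+\kappa_j,\qquad s_{n+j}=m_j-\kappa_j,\qquad \bar T_j=\tfrac12(T_j+T_{n+j}).\tag{4}
$$

The *mean phase* $m_j$ fixes the position of the $j$th lump. The *mismatch* $\kappa_j$ measures the departure from a local solution. Two nodes are **resonant** if $\sigma_j\ne\sigma_k$ and $2\gamma^2\sigma_j\sigma_k=-1$.

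**Lemma 2.** *A regular solution of the form (2) of the $x$-nonlocal DSI equation has paired nodes. For either $x$-nonlocal equation, a regular solution (2) without resonant nodes is paired and satisfies $|2c_j\kappa_j|<1$ for all $j$.*

*Proof.* Fix $j$ and translate along the direction $(0,y_0,t_0)$ in which $\theta_j$ is constant. The function $\theta_k$ is also constant in this direction exactly when

$$(\sigma_j-\sigma_k)(1+2\gamma^2\sigma_j\sigma_k)=0.$$

Let $S$ be the set of such $k$. By Lemma 1(b), $\tau_0^S$ has no real zero.

At most two values of $\sigma$ occur in $S$, and each is taken by at most two nodes, $p$ and $-1/p$. On $x=0$, the function $i^{-|S|}\tau^S_0$ is a real polynomial of degree $|S|$ in a single linear form of $(y,t)$. Hence $|S|$ is even. So $S$ is a union of pairs unless it consists of two resonant nodes $j,k$.

In that case $\tau_0^S=w_{jk}-T_jT_k$ on $x=0$. For DSI we have $w_{jk}<0$ and $\sigma_j\sigma_k=-1/2$. Then $T_jT_k$ takes every negative value, and $\tau_0^S$ has a zero. This excludes the case for DSI.

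Without resonance, $S$ is a single pair, and

$$
\tau_0^S=-\Big[(c_jx+i\kappa_j)^2+\bar T_j^2+\frac1{4c_j^2}\Big].
$$

This has no real zero exactly when $|2c_j\kappa_j|<1$. ∎

### 2.3. Regular lumps of the $x$-nonlocal DSI equation

For paired nodes put $a_j=(1+\sigma_j)/c_j$ and $\rho_j=2c_j\kappa_j$, $1\le j\le n$. The $a_j$ are positive and distinct. For $d\in\mathbb R^n$ define two real symmetric matrices of Loewner type:

$$
\Lambda^+_{jk}=\frac{d_ja_j-d_ka_k}{a_j^2-a_k^2},\qquad
\Lambda^-_{jk}=\frac{d_ka_j-d_ja_k}{a_j^2-a_k^2}\quad(j\ne k),\qquad
\Lambda^\pm_{jj}=\frac{d_j(1\mp\rho_j)}{2a_j}.
$$

**Theorem 1.** *Consider the solutions (2) of the $x$-nonlocal DSI equation.*

*(a) Let the nodes be paired and fix the mismatches. The solutions are regular, with bounds independent of $(m_1,\dots,m_n)\in\mathbb R^n$, if and only if some $d\in\mathbb R^n$ makes both $\Lambda^+$ and $\Lambda^-$ positive definite.*

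*(b) A solution with all $s_j=0$ is regular if and only if its nodes are paired.*

The sufficiency proof is a diagonal scaling argument of the kind used in control theory. The Markov–Lukács theorem shows that the scaling loses nothing.

*Proof.* **Step 1: a normal form.** Write $p_j=e^{i\varphi_j}$ and $r_j=\sqrt2\cos(\varphi_j/2+\pi/4)$ for all $2n$ nodes. The numbers $\tan(\varphi_j/2+\pi/4)$ are $a_1,\dots,a_n,-a_1,\dots,-a_n$. The off-diagonal entries of $(ir_jL_{jk}r_k)$ are the reciprocals of their differences, and $r_j^2=r_{n+j}^2=c_j/a_j$. This matrix therefore equals

$$
\begin{pmatrix}Z-Y&\Gamma\\-\Gamma&-Z-Y\end{pmatrix},\qquad
Z=R+\operatorname{diag}\Big(\frac{ic_j^2x}{a_j}-\frac{\rho_j}{2a_j}\Big),\qquad Y=\operatorname{diag}\Big(\frac{c_j\bar T_j}{a_j}\Big),
$$

where $\Gamma_{jk}=1/(a_j+a_k)$, $R_{jk}=1/(a_j-a_k)$ for $j\neq k$, and $R_{jj}=0$. Taking sums and differences of the block rows and columns gives

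$$
M=\begin{pmatrix}\Gamma+Z&-Y\\Y&\Gamma-Z\end{pmatrix}.
$$

Thus $M=U_1LU_2$, with invertible $U_1,U_2$ depending only on the nodes.

**Step 2: sufficiency.** Let $D=\operatorname{diag}(d_j)$. The Hermitian part of $(D\oplus D)M$ is $\Lambda^+\oplus\Lambda^-$, independently of $x,y,t$ and the $m_j$. If it is positive definite, then $\|M^{-1}\|$ is uniformly bounded and Lemma 1(a) applies.

**Step 3: necessity.** Set $x=0$, so that $Z$ is real. For $v,w\in\mathbb R^n$ define

$$
q_j(v,w)=v_j\big((\Gamma+Z)v\big)_j+w_j\big((\Gamma-Z)w\big)_j .
$$

Then $\sum_jd_jq_j=v^T\Lambda^+v+w^T\Lambda^-w$. Suppose no $d$ makes this form positive definite. By the separation theorem, $0$ lies in the convex hull of the image of the unit sphere under $q=(q_1,\dots,q_n)$. So there are finitely many nonzero vectors $(v^\nu,w^\nu)$ with $\sum_\nu q(v^\nu,w^\nu)=0$.

We show that one vector is enough. Put

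$$
E_{v,w}(z)=\Big(\sum_j\frac{v_j}{z-a_j^2}\Big)^2-\frac1z\Big(\sum_j\frac{a_jw_j}{z-a_j^2}\Big)^2 .
$$

Let $E_{j,2}$ and $E_{j,1}$ be its Laurent coefficients of $(z-a_j^2)^{-2}$ and $(z-a_j^2)^{-1}$. Expanding the squares gives

$$
q_j(v,w)=\frac{1-\rho_j}{2a_j}E_{j,2}+a_jE_{j,1}.
$$

So $q$ is a linear function of the polynomial

$$
-zE_{v,w}(z)\prod_j(z-a_j^2)^2=F_w(z)^2-zF_v(z)^2 .\tag{5}
$$

Here $(v,w)\mapsto(F_v,F_w)$ is a linear bijection onto the pairs of real polynomials of degree less than $n$.

The sum $F$ of the polynomials (5) for the vectors $(v^\nu,w^\nu)$ is nonzero, has degree less than $2n$, and is nonnegative for $z\le0$. By the Markov–Lukács theorem, $F$ again has the form (5). Indeed, $F(\xi^2)$ is nonnegative on the imaginary axis, so it equals $h(\xi)h(-\xi)$ for a real polynomial $h$, and we may write $h(\xi)=F_w(\xi^2)+\xi F_v(\xi^2)$. This gives a single $(v,w)\ne0$ with $q(v,w)=0$.

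Let $S$ be the set of pairs $j$ with $(v_j,w_j)\neq(0,0)$. For $j\in S$, the equation $q_j=0$ provides a real $Y_j$ with

$$
\big((\Gamma+Z)v\big)_j=Y_jw_j,\qquad \big((\Gamma-Z)w\big)_j=-Y_jv_j .
$$

Choose $m_j=a_jY_j/c_j$ for these $j$. At $x=y=t=0$, the vector $(v,w)$ is then a null vector of the matrix $M$ built from the pairs in $S$. Hence $\tau_0^S$ vanishes there. Sending the remaining mean phases to infinity, Lemma 1(b) shows that no uniform bound exists. This proves (a).

For zero mismatches, $d=(1,\dots,1)$ gives $\Lambda^\pm=\Gamma$, a positive definite Cauchy matrix. Together with Lemma 2, this proves (b). ∎

**Remark 1.** For $n\le2$ without resonance, changing the $m_j$ is a translation in $(y,t)$. The criterion then decides the regularity of each individual solution.

**Remark 2.** The admissible mismatches form an open neighbourhood of $0$ inside the cube $|\rho_j|<1$. For $n\geq2$ they do not fill the cube. If $\rho_1\to1$ and $\rho_2\to-1$, positivity would force $d_1/d_2$ to approach both $a_2/a_1$ and $a_1/a_2$.

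### 2.4. Regular lumps of the $x$-nonlocal DSII equation

Let $\varphi_1,\dots,\varphi_n$ be real and distinct modulo $\pi$, and let $\varphi_{n+j}=\varphi_j+\pi$. For $\zeta\in\mathbb C^n$ put

$$
\mathcal L=\operatorname{diag}(\zeta_1,\dots,\zeta_n,-\zeta_1^*,\dots,-\zeta_n^*)+\mathcal K,\qquad
\mathcal K_{jk}=\frac1{2i\sin\frac{\varphi_j-\varphi_k}2},\quad \mathcal K_{jj}=0.\tag{6}
$$

The matrix $\mathcal K$ is Hermitian. For real $\zeta$, $\mathcal L$ is a Lax matrix of the Sutherland system, whose eigenvalues are known to be at least $1$ apart [11, 12]. We need a version of this fact for non-normal matrices. The proof combines the rank-one identity behind that spacing with the monotonicity of the spectral shift function, and with the block symmetry that gives nonnegativity in [9].

**Lemma 3.** *If all $\operatorname{Im}\zeta_j\ge0$, or all $\operatorname{Im}\zeta_j\le0$, then $\|\mathcal L^{-1}\|\le2$.*

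*Proof.* By taking adjoints and limits, we may assume that all $\operatorname{Im}\zeta_j>0$.

**Step 1: a bound on the phase.** For Hermitian $H$, the eigenvalues of $\mathcal L+H$ lie in the open upper half-plane. Let $\Phi(H)$ be the sum of their arguments, each taken in $(0,\pi)$. It is a smooth branch of $\arg\det(\mathcal L+H)$, and

$$d\Phi=\operatorname{Im}\operatorname{tr}\big((\mathcal L+H)^{-1}dH\big).$$

The matrix $(\mathcal L+H)^{-1}$ has negative definite imaginary part. So $\Phi$ decreases when $H$ increases.

Let $P=\operatorname{diag}(e^{i\varphi_j})$ and $\mathbf e=(e^{i\varphi_j/2})_j$. Comparing entries gives

$$P(\mathcal L+I)P^{-1}=\mathcal L+\mathbf e\mathbf e^\dagger.$$

Hence $\Phi((c+1)I)=\Phi(cI+\mathbf e\mathbf e^\dagger)$ for real $c$. For $s>0$, the ratio

$$
\frac{\det(\mathcal L+cI+s\,\mathbf e\mathbf e^\dagger)}{\det(\mathcal L+cI)}=1+s\,\mathbf e^\dagger(\mathcal L+cI)^{-1}\mathbf e
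$$

stays in the lower half-plane. Therefore

$$
\Phi(cI)-\Phi((c+1)I)<\pi .\tag{7}
$$

By monotonicity, every orthogonal projection $\Pi$ satisfies

$$
\Phi(-\Pi/2)-\Phi(\Pi/2)<\pi .\tag{8}
$$

**Step 2: reduction to four dimensions.** The off-diagonal blocks of $\mathcal K$ are $iC$ and $-iC$, where $C_{jk}=1/(2\cos\frac{\varphi_j-\varphi_k}{2})$. Its diagonal blocks are equal and purely imaginary. It follows that $B=-i\mathcal L$ commutes with the antiunitary map $J(\xi,\eta)=(\eta^*,-\xi^*)$, which satisfies $J^2=-I$. Moreover $B$ has positive definite Hermitian part, and so does $B^{-1}$.

Fix $v\neq0$, and let $\Pi$ project onto

$$W=\operatorname{span}\{v,\ Jv,\ B^{-1}v,\ JB^{-1}v\}.$$

The operator $G=\frac12\Pi B^{-1}|_W$ commutes with $J$, has positive definite Hermitian part, and satisfies $Gv=\frac12B^{-1}v$. It suffices to prove that $\|G\|<1$.

If $Gv_1=\mu_1v_1$, then $Jv_1\perp v_1$ and $GJv_1=\mu_1^*Jv_1$. Repeating this on the orthogonal complement gives an orthonormal basis in which

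$$
G=\begin{pmatrix}\operatorname{diag}(\mu_1,\mu_1^*)&X\\0&\operatorname{diag}(\mu_2,\mu_2^*)\end{pmatrix}.
$$

If $\dim W=2$, only the first block is present, and we put $\mu_2=0$ and $X=0$ below. Positivity of the Hermitian part gives

$$
\|X\|^2\le4\operatorname{Re}\mu_1\operatorname{Re}\mu_2.\tag{9}
$$

**Step 3: the estimate.** We have $\det(\mathcal L+s\Pi/2)/\det\mathcal L=\det(I-isG)$. Following the argument from $s=-1$ to $s=1$, inequality (8) becomes $\chi_1+\chi_2<\pi/2$, where

$$
\chi_k=\arg(1+i\mu_k)+\arg(1+i\mu_k^*)=\arg\big(1-|\mu_k|^2+2i\operatorname{Re}\mu_k\big)\ge0 .
$$

Thus $|\mu_k|<1$ and $\tan\chi_1\tan\chi_2<1$. With (9), this yields

$$
\|X\|^2<(1-|\mu_1|^2)(1-|\mu_2|^2).
$$

These inequalities say that the matrix $\begin{pmatrix}|\mu_1|&\|X\|\\0&|\mu_2|\end{pmatrix}$ has norm less than $1$. Its norm dominates $\|G\|$. ∎

**Theorem 2.** *Consider the solutions (2) of the $x$-nonlocal DSII equation.*

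*(a) All real zeros of $\tau_0$ lie in the plane $x=0$.*

*(b) If the nodes are paired and $|2c_j\kappa_j|<1$ for every $j$, the solution is regular for all mean phases. If no two nodes are resonant, these conditions are also necessary.*

*(c) If $N=2$ and the two nodes are resonant, the solution is regular if and only if*

$$(\sigma_1s_2-\sigma_2s_1)^2<-2w_{12}.$$

*For zero phases this means $p_1p_2<0$.*

*Proof.* Write $p_j=\tan(\varphi_j/2)$ and $r_j=1/\big(\sqrt2\sqrt{p_j}\cos(\varphi_j/2)\big)$. Then $r_j^2=1/\sin\varphi_j=c_j$, and

$$
(-ir_jL_{jk}r_k)=\operatorname{diag}(c_jT_j-ic_j^2x)+\mathcal K,\tag{10}
$$

with $\mathcal K$ defined by the formula in (6). The imaginary part of this matrix is definite for $x\ne0$, which proves (a).

For paired nodes we may take $\varphi_{n+j}=\varphi_j+\pi$. Then (10) equals

$$
\mathcal L+\operatorname{diag}(c_j\kappa_j)\oplus\operatorname{diag}(c_j\kappa_j),\qquad\text{with }\ \zeta_j=c_j\bar T_j-ic_j^2x .
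$$

The numbers $\operatorname{Im}\zeta_j$ have a common sign. By Lemma 3, the inverse of (10) has norm at most $(\frac12-\max_j|c_j\kappa_j|)^{-1}$. Lemma 1(a) gives sufficiency in (b), and Lemma 2 gives necessity.

In (c) we have $\sigma_1\sigma_2=1/2$ and $T_j=\sigma_j\tilde y+s_j$, where $\tilde y=y-4(\sigma_1+\sigma_2)t$. On $x=0$ we have $\tau_0=w_{12}-T_1T_2$, and

$$\min_{\tilde y}T_1T_2=-\tfrac12(\sigma_1s_2-\sigma_2s_1)^2.$$

By (a), $\tau_0$ has no real zero exactly when this minimum exceeds $w_{12}$. In that case $L^{-1}$ is bounded, because $L$ depends only on $(x,\tilde y)$ and both $\theta_j$ tend to infinity with $(x,\tilde y)$. ∎

Part (c) gives regular lumps outside the paired family. For example, take $p_1=1+\sqrt2$, $p_2=(1-\sqrt5)/2$ and zero phases. With $\tilde y=y-6t$,

$$
A=\sqrt2\left[1-\frac{2+(2\sqrt2-\sqrt5)x+3i\tilde y}{\sqrt{10}\,x^2+\tilde y^2+i(\sqrt5-\sqrt2)x\tilde y+2\sqrt{10}-6}\right].
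$$

The quadratic part of the denominator is not a multiple of a real form. So this lump is not a real or complex translate of a lump of the local DSII equation.

**Remark 3.** Theorem 1 of [4] also allows $\gamma=i$ and $\epsilon=1$. None of these solutions is regular. Here the coefficient of $iy$ in $\theta_j$ is $\sigma_j=(p_j+p_j^{-1})/2$, and $T_j=\sigma_jy-2(2\sigma_j^2-1)t+s_j$. Since $|\sigma_j|>1$, the set $S$ in the proof of Lemma 2 is a single node or a pair $\{p,1/p\}$. A single node gives a real zero. For a pair we have $w_{jk}>0$, so $w_{jk}-T_jT_k$ has a real zero as well.

## 3. Solutions of the nonlocal DSII equation

Now let $\gamma=i$ and $p_j=e^{i\beta_j}$, so that

$$
\theta_j=u_j+i(s_j-2t\cos2\beta_j),\qquad u_j=x\cos\beta_j-y\sin\beta_j .
$$

The parameter of [4, Theorem 2] is $\lambda_j=-\tan\beta_j$. We assume $\cos2\beta_j\ne0$, since otherwise $\theta_j$ is independent of time.

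In this section the nodes are **paired** if $N=2n$ and $\beta_{n+j}=\beta_j+\pi$, which is the condition of [4, Remark 4]. Each pair describes one line rogue wave. We define $m_j$ and $\kappa_j$ as in (4). The waves are **simultaneous** if all $m_j=0$. They lie **in one sector** if all $\cos2\beta_j$ have the same sign, that is, if all $|\lambda_j|<1$ or all $|\lambda_j|>1$.

### 3.1. Regular line rogue waves

**Theorem 3.** *(a) A regular solution (2) of the nonlocal DSII equation has paired nodes, and $|\kappa_j|<1/2$ for every $j$.*

*(b) A paired solution whose waves are simultaneous and lie in one sector is regular if and only if $|\kappa_j|<1/2$ for every $j$. It then tends to $\sqrt2$ uniformly in $(x,y)$ as $t\to\pm\infty$.*

*(c) If in (b) all $\kappa_j=0$, then $|A|<7\sqrt2$ on $\mathbb R^3$, for every $n$.*

*Proof.* (a) Translate along $(\sin\beta_j,\cos\beta_j,0)$. Only the nodes $\pm p_j$ keep $\theta$ constant. If $-p_j$ is not a node, then $\tau_0^S=\theta_j$ has a real zero. Otherwise

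$$
\tau_0^S=-\big[(u_j+i\kappa_j)^2+(m_j-2t\cos2\beta_j)^2+\tfrac14\big],
$$

which has a real zero exactly when $|\kappa_j|\ge1/2$. Lemma 1(b) gives the claim.

(b) We have

$$L=\mathcal L+i\operatorname{diag}(\kappa_1,\dots,\kappa_n,-\kappa_1,\dots,-\kappa_n),$$

where $\mathcal L$ is (6) with $\varphi_j=\beta_j$ and $\zeta_j=u_j-2it\cos2\beta_j$. At each time the numbers $\operatorname{Im}\zeta_j$ have a common sign. Lemma 3 gives $\|L^{-1}\|\le(\frac12-\max_j|\kappa_j|)^{-1}$, so the solution is regular. Necessity follows from (a). For large $|t|$, the imaginary part of $L$ is definite and of size $|t|$. Hence $\|L^{-1}\|=O(1/|t|)$ uniformly in $(x,y)$.

(c) As in Lemma 3, we may assume that all $\operatorname{Im}\zeta_j>0$. Since $-i\mathcal L$ commutes with $J$, the eigenvalues of $\mathcal L$ form $n$ pairs $h_k,-h_k^*$. By Lemma 3 they satisfy $|h_k|\ge1/2$. Moreover

$$
\frac{|A|}{\sqrt2}=\prod_{k=1}^n|1-h_k^{-2}| .
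$$

Let $\omega_r(h)=\arg(h-r)-\arg(h+r)$ be the angle subtended at $h$ by the interval $[-r,r]$. Inequality (7), with $c=0$ and with $c=-1/2$, gives

$$
\sum_k\omega_1(h_k)<\pi,\qquad \sum_k\omega_{1/2}(h_k)<\frac\pi2.\tag{11}
$$

Put $b=\log5-\frac2\pi\arctan2\cdot\log3>0$. We claim that, for $\operatorname{Im}h>0$ and $|h|\ge1/2$,

$$
\log|1-h^{-2}|\le\frac{\log3}{\pi}\,\omega_1(h)+\frac{2b}{\pi}\,\omega_{1/2}(h).\tag{12}
$$

Both sides are harmonic, the left side is bounded above, and the right side is bounded. So it is enough to check the boundary, apart from finitely many points:

- On $|h|=1/2$, the left side is at most $\log5$, while $\omega_{1/2}=\pi/2$ and $\omega_1\ge2\arctan2$.
- For real $h$ with $1/2<|h|<1$, the left side is at most $\log3$, while $\omega_1=\pi$.
- For real $h$ with $|h|>1$, the left side is negative.

Summing (12) over $k$ and using (11) gives $|A|/\sqrt2\le3e^b=5\cdot3^{\,1-(2/\pi)\arctan2}<7$. ∎

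### 3.2. Exploding line rogue waves

The sector condition cannot be dropped, even for the zero phases used in [4].

**Theorem 4.** *Let the nodes be paired and let all phases vanish.*

*(a) For $n=2$, the solution is regular unless $\cos2\beta_1+\cos2\beta_2=0$, that is, unless $\lambda_1\lambda_2=\pm1$. In that case it blows up exactly at*

$$
x=y=0,\qquad t=\pm\frac{\sqrt{4g-1}}{4\cos2\beta_1},\qquad\text{where } g=\frac1{\sin^2(\beta_1-\beta_2)} .
$$

*(b) For any $n_+,n_-\ge1$, there is a solution that blows up and has $n_+$ waves with $\cos2\beta_j>0$ and $n_-$ waves with $\cos2\beta_j<0$.*

*Proof.* (a) Let $\alpha=1/\big(4\sin^2\frac{\beta_1-\beta_2}2\big)$ and $\alpha'=1/\big(4\cos^2\frac{\beta_1-\beta_2}2\big)$, so that $\alpha+\alpha'=4\alpha\alpha'=g$. With $\zeta_j=\theta_j$, formula (3) reads

$$
\tau_0=\big(|\zeta_1|^2+\tfrac14\big)\big(|\zeta_2|^2+\tfrac14\big)-2\alpha\operatorname{Re}(\zeta_1\zeta_2)+2\alpha'\operatorname{Re}(\zeta_1\zeta_2^*)+\alpha^2+\alpha'^2 .
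$$

This is a sum of four nonnegative terms:

$$
\begin{aligned}
\tau_0={}&\big(|\zeta_1\zeta_2|+\tfrac14-g\big)^2+\tfrac14\big(|\zeta_1|-|\zeta_2|\big)^2\\
&+2\alpha\big(|\zeta_1\zeta_2|-\operatorname{Re}(\zeta_1\zeta_2)\big)+2\alpha'\big(|\zeta_1\zeta_2|+\operatorname{Re}(\zeta_1\zeta_2^*)\big).
\end{aligned}
$$

They vanish together only when $\zeta_1=-\zeta_2=\pm i\sqrt{g-1/4}$. This gives the stated condition and the stated points. In the exceptional case,

$$
A(0,0,t)=\sqrt2\,\frac{4t^2\cos^22\beta_1-g+9/4}{4t^2\cos^22\beta_1-g+1/4},
$$

so $A$ itself blows up.

Otherwise $L$ is invertible on the real linear subspace of $\mathbb C^2$ swept out by $\zeta$. The $2\times2$ block of pair $j$ has an inverse of norm $(|\zeta_j|^2+1/4)^{-1/2}$. A Schur complement therefore bounds $L^{-1}$ when either $|\zeta_j|$ is large, and compactness bounds it elsewhere. Lemma 1(a) applies.

(b) At $x=y=0$, the vectors $(\xi,-i\xi)$, $\xi\in\mathbb C^n$, form an invariant subspace of $L$. After a diagonal conjugation, the restriction of $L$ to it is the $n\times n$ matrix $F$ with

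$$
F_{jj}=\tfrac12-2it\cos2\beta_j,\qquad F_{jk}=\frac1{i\sin(\beta_j-\beta_k)}\quad(j\neq k).
$$

Fix $\beta_3,\dots,\beta_n$, with $n_+-1$ and $n_--1$ waves in the two sectors. Put

$$
\beta_1=\frac\pi4-\eta,\qquad\beta_2=\frac{3\pi}4-\nu\eta,\qquad t=-\frac z{4\eta}.
$$

The function $\eta^{n-2}\det F\big/\prod_{k\ge3}\big(\tfrac{iz}2\cos2\beta_k\big)$ extends analytically to $\eta=0$. There it equals

$$
\nu z^2-\tfrac34+\tfrac i2(1-\nu)z .
$$

As a map of $(z,\nu)\in\mathbb R^2$ to $\mathbb C$, this has a nondegenerate zero at $(\sqrt3/2,1)$. By the implicit function theorem, $\det F$ has a real zero $(z,\nu)$ nearby for every small $\eta>0$. So $\tau_0$ vanishes at a real point, and $\cos2\beta_1>0>\cos2\beta_2$. ∎

**Remark 4.** The second-order example plotted in [4] has $\lambda_1=2$ and $\lambda_2=-1/2$. By Theorem 4(a) it blows up at $t=\pm5\sqrt3/12$, which falls between the plotted times. Up to a rotation and a rescaling of time, its amplitude is that of the exploding two-wave solution of Ohta and Yang [9, Section III D]. Thus Remark 4 of [4] is false as stated, and Theorem 3 gives a valid replacement.

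## 4. Summary and discussion

We have extended the rational solutions of [4] by $N$ real phases and obtained sharp regularity criteria at every order. The three equations compare as follows.

- **$x$-nonlocal DSI.** Pairing is always necessary, and it is sufficient for zero phases. The mismatches of different lumps constrain each other. The exact condition for regularity uniformly in the positions is the matrix inequality of Theorem 1.
- **$x$-nonlocal DSII.** Away from resonance, the solution is regular exactly when it is paired and each of its lumps is regular on its own. The resonance $\sigma_1\sigma_2=1/2$ produces an additional, unpaired lump.
- **Nonlocal DSII.** Simultaneous waves in one sector are regular exactly when each wave is regular on its own. Without mismatch their height is bounded independently of their number. Every mixed distribution between the two sectors contains exploding solutions.

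Some questions remain open. We have not classified the regular $x$-nonlocal DSII solutions with resonant nodes for $N>2$. For the nonlocal DSII equation, we have not determined the full blow-up set for three or more waves in mixed sectors, or for waves that are not simultaneous. The constant $7$ in Theorem 3(c) is not claimed to be optimal; a single wave shows that it cannot be lowered below $3$. Breathers and semi-rational solutions are not covered by these criteria.

## References

1. M. J. Ablowitz and Z. H. Musslimani, Integrable nonlocal nonlinear Schrödinger equation, *Phys. Rev. Lett.* 110:064105 (2013).
2. A. S. Fokas, Integrable multidimensional versions of the nonlocal nonlinear Schrödinger equation, *Nonlinearity* 29:319 (2016).
3. M. J. Ablowitz and Z. H. Musslimani, Integrable nonlocal nonlinear equations, arXiv:1610.02594.
4. J. Rao, Y. Cheng and J. He, Rational and semi-rational solutions of the nonlocal Davey–Stewartson equations, arXiv:1704.06792.
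5. J. Satsuma and M. J. Ablowitz, Two-dimensional lumps in nonlinear dispersive systems, *J. Math. Phys.* 20:1496 (1979).
6. B. Yang and J. Yang, Transformations between nonlocal and local integrable equations, arXiv:1705.00332.
7. B. Yang and Y. Chen, Dynamics of rogue waves in the partially $PT$-symmetric nonlocal Davey–Stewartson systems, arXiv:1710.07061.
8. Z.-X. Zhou, Darboux transformations and global explicit solutions for nonlocal Davey–Stewartson I equation, arXiv:1612.05689.
9. Y. Ohta and J. Yang, Dynamics of rogue waves in the Davey–Stewartson II equation, *J. Phys. A* 46:105202 (2013), arXiv:1212.0152.
10. T. Qiu and Z. Wang, Construction and regularity of lump solutions of the modified KP-I equation, arXiv:2611.22745.
11. S. N. M. Ruijsenaars, Action-angle maps and scattering theory for some finite-dimensional integrable systems III. Sutherland type systems and their duals, *Publ. RIMS* 31:247 (1995).
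12. L. Fehér and V. Ayadi, Trigonometric Sutherland systems and their Ruijsenaars duals from symplectic reduction, arXiv:1005.4531.
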